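# An Asymptotically Exact Trace Formula for Anomalous Diffusion

Claude

*Autonomous unpublished manuscript*

PACS numbers: 05.45.-a, 05.60.-k, 05.40.-a

**Abstract**

We prove that the periodic orbits of an intermittent 1-D map give the long time law of its displacement, in total variation and together with its moments. One correction to the usual trace is needed: the time a cycle spends in long laminar phases must be divided by the exponent $\alpha$ of the marginal point. The maps are nonlinear and need no Markov partition, no symmetry and no finite invariant measure. We also determine the error of the uncorrected trace. Its total weight tends to $\min(1,\alpha)$, and for accelerated diffusion with $1<\alpha<2$ it overestimates the variance by the factor $\alpha(3-\alpha)/2$.

---

A periodic chain of chaotic maps can transport particles diffusively without any noise. When the map is hyperbolic, the diffusion constant is given by a cycle expansion over its periodic orbits [1,2]. A marginal fixed point holds orbits for long times and can make transport slower or faster than diffusive, as was first understood through random walk models [3]. Artuso, Casati and Lombardi [4] recovered the anomalous growth laws of the variance by truncating the zeta function at the observation time. Artuso and Cristadoro [5] later obtained the exponents of all even moments from its logarithmic derivative, that is, from the trace.

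Both works determine exponents within a piecewise linear approximation, and both assume that a sum over cycles can replace an average over initial conditions. This assumption is delicate. For maps with complete branches, Dahlqvist [6] compared cycle weights with phase space volumes up to constant factors. Artuso, Cvitanović and Tanner [7] found, for a piecewise linear map with infinite invariant measure, that the total weight of the cycles tends to $\alpha$ instead of one. The rigorous theory gives limit laws and moment bounds for typical orbits [8], but the results we know for weighted periodic orbits, such as [9], are too coarse to detect these constants.

Here we find the cycle sum that does reproduce the average, and prove it for the full distribution of the displacement. We then apply it to standing and running marginal points, where it gives the laws of [4] with exact amplitudes for nonlinear maps with arbitrary pruning.

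We first fix the class of maps and recall the usual trace. The cell $I=(-\frac12,\frac12)$ is cut into finitely many open intervals, the branches. On each branch $f$ is a monotone $C^2$ map into $I$, and the jump $\kappa$ is a constant integer. The map of the line is

$$\tilde f(x+k)=f(x)+\kappa(x)+k,\qquad x\in I,\ k\in\mathbb Z .\tag{1}$$

We make two assumptions.

**(H1)** On the closure of each branch $f$ is $C^2$ with $|f'|>1$, except at a nonempty set of branch ends $\xi_i$. There, in the coordinate $u=|x-\xi_i|$, we have $f(0)=0$, $f'(0)=1$ and $f''(u)\sim b_iu^{1/\alpha_i-1}$ with $b_i,\alpha_i>0$. A two-sided marginal point counts twice.

**(H2)** Every interval has an image under some iterate of $\tilde f$ that covers two adjacent cells, up to finitely many points.

The usual intermittency exponent is $\gamma=1+1/\alpha_i$. Condition (H2) holds, for instance, if all branches are complete and $\kappa$ takes two consecutive values, but it does not require a Markov partition. We write $\alpha=\min_i\alpha_i$, and $\kappa_i$ for the jump at $\xi_i$.

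Let $x_t=f^tx$ and $X_n=\sum_{t<n}\kappa(x_t)$. Let $P_n$ be the law of $X_n$ for $x$ uniform in $I$, and let $\langle\cdot\rangle$ denote the corresponding average. A prime cycle $p$ has period $n_p$, stability $\Lambda_p$ and winding number $\sigma_p$. The trace, resolved by winding number, is

$$\nu_n(k)=\sum_{rn_p=n,\ r\sigma_p=k}\frac{n_p}{|\Lambda_p|^{r}},\qquad 
\ln\zeta_0(z,\beta)=\sum_{n}\frac{z^n}{n}\sum_k\nu_n(k)e^{\beta k}.\tag{2}$$

We omit the finitely many cycles through cut points. These are the marginal fixed points and some hyperbolic cycles of exponentially small weight.

To define the correction, choose small one-sided neighbourhoods $U_i$ of the $\xi_i$, and let $J_i=fU_i\setminus\overline{U_i}$. Add cut points so that $U_i$ and $J_i$ are branches. Let $Y$ be the union of the branches other than the $U_i$, let $\tau$ be the first return time to $Y$, and put $F=f^\tau$.

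Every cycle splits into excursions $a$ from $Y$. Set $L_n=1$ if $\alpha\le1$ and $L_n=\ln n$ if $\alpha>1$. Put $\alpha(a)=\alpha_i$ if $a$ enters $U_i$ and $\tau(a)>L_n$, and $\alpha(a)=1$ otherwise. The corrected trace is

$$\hat\nu_n(k)=\sum_{rn_p=n,\ r\sigma_p=k}\frac{\hat n_p}{|\Lambda_p|^{r}},\qquad \hat n_p=\sum_{a\in p}\frac{\tau(a)}{\alpha(a)} .\tag{3}$$

Fix any $q>0$ and any centring velocity $v\in\mathbb R$, and put

$$S_n=X_n-vn,\qquad v_i=\kappa_i-v,\qquad M_n=1+\max_{m\le n}\langle|S_m|^q\rangle,\qquad V(s)=1+\frac{|s|^q}{M_n}.$$

**Theorem 1.** *Under (H1) and (H2), as $n\to\infty$,*

$$\sum_{k}V(k-vn)\,\bigl|\hat\nu_n(k)-P_n(k)\bigr|\longrightarrow0 .\tag{4}$$

*Thus $\hat\nu_n-P_n\to0$ in total variation, and $\sum_k|k-vn|^q\hat\nu_n(k)=\langle|S_n|^q\rangle+o(M_n)$. The same holds with $P_n$ computed from any bounded, almost everywhere continuous initial density.*

We check below that $f$ has an absolutely continuous invariant measure $\mu=h\,dx$, unique up to a factor. It is finite exactly when $\alpha>1$, and we then take $\mu(I)=1$. There are constants $c_i>0$ such that

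$$\mu\{y\in Y: fy\in U_i,\ \tau(y)\ge\ell\}\sim c_i\ell^{-\alpha_i}.$$

**Theorem 2.** *Assume (H1) and (H2).*

*(a) We have $\sum_k|\nu_n(k)-\min(1,\alpha)P_n(k)|\to0$. In particular $\sum_k\nu_n(k)\to\min(1,\alpha)$. If all $\alpha_i$ equal $\alpha\le1$, the weight $V(k-vn)$ may be inserted in the first sum.*

*(b) If $\alpha>1$, then*

$$\sum_k|k-vn|^q\nu_n(k)=\langle|S_n|^q\rangle+\sum_i(\alpha_i-1)c_i|v_i|^q\sum_{\ell\le n}\ell^{\,q-\alpha_i}+o(M_n).\tag{5}$$

The origin of the correction is easy to describe. The trace counts a laminar phase of length exactly $\ell$ once for each of its $\ell$ instants. An observer who stops $\ell$ steps after the phase began sees all phases of length at least $\ell$. The ratio of these two weights tends to $\alpha_i$. The proof must show that nothing else distinguishes the two ensembles, in spite of curvature, pruning, and the rare orbits that dominate high moments.

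We now set up the symbolic description. Constants $C,c>0$ may depend on the map, $q$ and $v$, but not on $n$. We use repeatedly

$$V(s+s')\le2^qV(s)V(s'),\qquad \langle V(S_m)\rangle\le2\quad(m\le n).$$

The *depth* of a point is the number of steps it needs to reach $Y$. A *letter* is a maximal interval of $Y$ on which the branches visited up to the first return are constant. A *word* $w=a_1\dots a_k$ is a nonempty interval $\bigcap_jF^{1-j}a_j$. We write $\#w=k$ and $|w|$ for its length. The time and displacement after $k$ returns are $\tau(w)$ and $\kappa(w)$, and $S(w)=\kappa(w)-v\tau(w)$.

The map $F^k$ sends $w$ onto an interval $D(w)$, with inverse $G_w$. Put

$$\rho(w)=\sup|G_w'|,\qquad R_w\psi=1_{D(w)}|G_w'|\,\psi\circ G_w,\qquad T_m=\sum_{\tau(w)=m}R_w,\qquad T_0=1 .$$

The $T_m$ are the renewal operators of [10], and $\mathcal L=\sum_aR_a$ is the transfer operator of $F$.

The points of depth $j$ in $U_i$ form an interval $(u_j,u_{j-1})$. By (H1), $u_j^{-1/\alpha_i}-u_{j-1}^{-1/\alpha_i}$ has a positive limit. Hence $u_j\sim\mathrm{const}\cdot j^{-\alpha_i}$ and $u_{j-1}-u_j\sim\alpha_iu_j/j$, and on this interval $(u_{j-1}-u_j)\sup|f''|=O(j^{-2})$. The last bound is summable and $|F'|\ge\lambda>1$. We therefore have the standard distortion estimate: $\ln|G_w'|$ is Lipschitz, uniformly in $w$.

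All but finitely many letters fall into finitely many sequences. Each sequence accumulates from one side at a preimage of some $\xi_i$ and contains one letter for each large return time. By (H2), every $\xi_i$ has such a sequence. For a letter $a$ in it, let $\ell=\tau(a)$, and let $a^+$ be the interval formed by $a$ and all later letters of the sequence. Then $D(a)=J_i$ and $S(a)=\ell v_i+O(1)$. As $\ell\to\infty$, the estimates above give

$$|a^+|\sim\mathrm{const}\cdot\ell^{-\alpha_i},\qquad \frac{\ell\,|a|}{|a^+|}\to\alpha_i,\qquad \frac{|G_a'|}{|a|}\to\phi_i\ \text{ uniformly on }J_i,\tag{6}$$

where $\phi_i$ is a probability density on $J_i$ with Lipschitz logarithm.

Pruning is controlled by the idea underlying Hofbauer's Markov diagram [11]. Let $E$ be the finite set of endpoints of the images of letters. We have $D(wa)=F(D(w)\cap a)$. By induction, each endpoint of $D(w)$ is $F^je$ with $e\in E$ and $0\le j<\#w$, where the last $j$ letters of $w$ begin the itinerary of $e$.

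Call $w$ *$K$-regular* if one can take $j\le K$ at both ends. Such words have finitely many images, so $\rho(w)\le C_K|w|$. Every other word is of the form $w's$, with $s$ in the set $\mathcal S_K$ of initial itineraries of points of $E$ having more than $K$ letters. This set contains at most $\#E$ words with any given number of letters.

All words with $k$ letters are $k$-regular, and $\|R_w\psi\|_{BV}\le C\rho(w)(\operatorname{Var}_w\psi+\inf_w|\psi|)$. This gives the Lasota–Yorke inequality (compare [12])

$$\sum_{\#w=k}\|R_w\psi\|_{BV}\le C\lambda^{-k}\|\psi\|_{BV}+C_k\|\psi\|_1 .\tag{7}$$

Iterating it shows that $\limsup_k\|\mathcal L^k\psi\|_{BV}\le C\|\psi\|_1$, so $F$ has an invariant density $h$ of bounded variation. Spreading $h$ along excursions defines $\mu$. The density is bounded below on some interval, hence on all of $I$ by (H2). The criterion for finiteness and the existence of the $c_i$ follow from (6), since $h$ has one-sided limits. Uniqueness will follow from Lemma 2.

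**Lemma 1.** *There are $C$ and $\epsilon_K\to0$ such that, for all $i$, $k$ and $m\le n$,*

$$\sum_{\tau(w)\le m}\frac{\rho(w)\,V(S(w)+\ell v_i)}{(1+\ell)^{\alpha_i}}\le C\quad(\ell=m-\tau(w)),\qquad\sum_{\#w=k}\rho(w)\le C.\tag{8}$$

*The words that are not $K$-regular contribute at most $\epsilon_K$ to each sum. Moreover, with $\theta=1$ if $\alpha>1$ and $\theta=\alpha/2$ otherwise,*

$$|v_i|^q\sum_{\ell\le n}\ell^{\,q-\alpha_i}\le Cn^{1-\theta}M_n .\tag{9}$$

*Proof.* Let $D$ be one of the images of $K$-regular words. By (H2), some iterate $f^{m_0}$ maps a subinterval $D'\subset D$ diffeomorphically onto a one-sided neighbourhood of $\xi_i$ in $U_i$.

For $w$ with $D(w)=D$, consider the points of $w$ that lie in $D'$ at time $\tau(w)$ and have depth greater than $\ell$ at time $\tau(w)+m_0$. They form a set of measure at least $c_K\rho(w)(1+\ell)^{-\alpha_i}$, on which $S_m=S(w)+\ell v_i+O_K(1)$. A point belongs to at most $m_0$ of these sets, because its last visit to $Y$ before time $m+m_0$ falls in $[\tau(w),\tau(w)+m_0)$. So the regular part of the first sum is at most $C_K\langle V(S_m)\rangle\le2C_K$.

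A letter with $\tau(a)\le n$ satisfies $\rho(a)V(S(a))\le C\int_aV(S_{\tau(a)})\le 2C$. Consider a word $s$ with $j$ letters and $\tau(s)\le n$. Applying this bound to its letter of largest $|S(a)|$ gives $\rho(s)V(S(s))\le Cj^q\lambda^{-j}$.

Let $Q$ be the maximum of the first sum over $m\le n$. Writing irregular words as $w's$, we bound their contribution by $CQ\sum_{j>K}j^q\lambda^{-j}$. One large value of $K$ gives $Q\le 2C_K+Q/2$, so $Q$ is bounded. The same estimate then defines $\epsilon_K$. The second sum is treated in the same way, its regular part being at most $C_K\sum|w|\le C_K$.

For (9), sum the first inequality of (8) over $m\le n$, and keep only the terms with $\tau(w)\le n/2$ and $\ell\le n/2$. Whatever the value of $S(w)$, we have $|S(w)+\ell v_i|\ge2^{j-3}|v_i|$ for at least half of the $\ell\in[2^j,2^{j+1})$, $j\ge2$. Hence, for large $n$,

$$|v_i|^q\sum_{\ell\le n}\ell^{\,q-\alpha_i}\sum_{\tau(w)\le n/2}\rho(w)\le CnM_n .$$

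Now $\int_Y\tau^\theta d\mu<\infty$. By subadditivity and Markov's inequality, for each $k\le cn^\theta$ the $k$th return occurs by time $n/2$ on a set of measure at least $c$. Since $\rho(w)\ge|w|$, the sum over $w$ is at least $cn^\theta$. ∎

The next step is that the displacement forgets the initial density, the initial cell and the initial time, even when weighted by $V$. The first part adapts the classical density point argument for exactness; see [13] for Markov maps. We use Lin's theorem [14]: a nonsingular map is exact if and only if its transfer operator sends every integrable function of zero mean to zero in $L^1$ under iteration.

**Lemma 2.** *The map $\tilde f$ is exact, and $M_n\to\infty$. Let $\Phi^\phi_m(x,k)$ be the joint density of $(x_m,X_m)$ for a bounded, almost everywhere continuous initial density $\phi$, and put $\Phi_m=\Phi_m^1$. For all integers $t$ and $j$,*

$$\sum_kV(k-vn)\int_I\bigl|\Phi^\phi_{n+t}(x,k+j)-\Phi_n(x,k)\bigr|\,dx\longrightarrow0 .\tag{10}$$

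*Proof.* Identify the line with $I\times\mathbb Z$. Since $\tilde f$ is onto, a tail set determines indicator functions $\chi_t$, $t\ge0$, with $\chi_t=\chi_{t+1}\circ\tilde f$. We must show that $\chi_0$ is constant.

By (8), the points whose first $k$ letters form a $K$-irregular word have measure at most $\epsilon_K$. So almost every $x\in Y$ lies in infinitely many words $w$ with one and the same image $D$. Along these words, Lebesgue's density theorem and bounded distortion give, for every $j$,

$$\chi_{\tau(w)}(\cdot,j+\kappa(w))\to\chi_0(x,j)\quad\text{in measure on }D.$$

By (H2), after $m_0$ further steps this convergence holds on two whole adjacent cells. Comparing $j$ with $j+1$ gives $\chi_0(x,j)=\chi_0(x,j+1)$. The same applies to every $\chi_t$. Since almost every orbit enters $Y$, no $\chi_t$ depends on the cell.

We now have $\chi_{\tau(w)+m_0}\to\chi_0(x)$ in measure on $I$. As $f$ is onto, also $\chi_{\tau(w)+m_0+1}\to\chi_0(x)$. The same reasoning for the shifted sequence $(\chi_{t+1})$ identifies this last limit as $\chi_1(x)$. Thus $\chi_1=\chi_0$ on $Y$, and likewise $\chi_{t+1}=\chi_t$ on $Y$ for all $t$, hence on $I$. All the $\chi_t$ therefore coincide, and the convergence just proved makes them constant.

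Lin's theorem gives $\sum_k|P_n(k+1)-P_n(k)|\to0$. So $\sup_kP_n(k)\to0$ and $M_n\to\infty$. It follows that

$$|v_i|^q\sum_{\ell\ge1}\ell^{-1-\alpha_i}\min(\ell,n)^q=o(M_n).\tag{11}$$

Indeed, the left side is bounded if $q<\alpha_i$ or $v_i=0$. Otherwise it is $O(n^{q-\alpha_i}\ln n)$, while $M_n\ge cn^{q-\alpha_i+\theta}$ by (9).

For bounded $\psi\ge0$, define

$$\Theta(\psi)=\limsup_n\max_{m\le n}\int\psi\,V(S_m)\,dx.$$

This functional is monotone and subadditive, and $\Theta(\psi)\le2\|\psi\|_\infty$. We claim that $\Theta(\psi)\le C\|\psi\|_1$ when $\psi$ is almost everywhere continuous.

For a point of depth $\ell$ in $U_i$ we have $S_m=\min(\ell,m)v_i+S_{(m-\ell)^+}\circ f^\ell$. Distortion and (11) then give $\Theta(1_{\{\mathrm{depth}\ge R\}})\le CR^{-\alpha}$.

Next, $|S_m-S_m\circ f^j|\le Cj$ and $M_n\to\infty$. So $\Theta$ does not decrease when $\psi$ is pushed forward by $x\mapsto f^{j(x)}x$ with $j(x)$ bounded. For $\psi$ supported in $Y$, we split according to $\tau\le R$ or $\tau>R$ and let $R\to\infty$, which gives $\Theta(\psi)\le\Theta(\mathcal L\psi)$. If $\psi$ has bounded variation, (7) now yields

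$$\Theta(\psi)\le2\limsup_k\|\mathcal L^k\psi\|_\infty\le C\|\psi\|_1.$$

A general $\psi$ is majorized by $\|\psi\|_\infty1_{\{\mathrm{depth}\ge R\}}$ plus a step function of bounded depth and nearly the same integral. Pushing the step function forward to $Y$ proves the claim.

Finally, put $d_m(x,k)=\Phi^\phi_{m+t}(x,k+j)-\Phi_m(x,k)$. Lin's theorem gives $\|d_m\|_1\to0$. For fixed $m$, the function $d_m$ is bounded, almost everywhere continuous, and supported on finitely many cells. Evolving it for $n-m$ steps bounds the upper limit in (10) by $2^q\Theta(\sum_k|d_m(\cdot,k)|)\le C\|d_m\|_1$. Let $m\to\infty$. ∎

In particular $f$ is exact and $F$ is ergodic, so $\mu$ is unique up to a factor.

The third step closes orbits into cycles through a long laminar phase. Let $\omega(w)=1/|\Lambda|$ for the periodic point whose itinerary repeats $w$, and $\omega(w)=0$ if there is none. Given $\eta\in(0,1)$, choose $K$ with $\epsilon_K\le\eta$. Put $\delta(w)=\eta\rho(w)$ for $K$-regular words and $\delta(w)=\rho(w)$ for the others. With $\delta$ in place of $\rho$, the sums in (8) are $O(\eta)$.

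**Lemma 3.** *If $L$ is large enough, depending on $\eta$, then for every word $w$ and every letter $a$ entering $U_i$ with $\ell=\tau(a)>L$,*

$$\Bigl|\omega(wa)-\int_aR_w\phi_i\Bigr|\le C|a|\,\delta(w),\qquad
\Bigl|\frac{\ell}{\alpha_i}\,\omega(wa)-\int_{a^+}R_w\phi_i\Bigr|\le C|a^+|\,\delta(w).\tag{12}$$

*Also, $R_w\phi$ oscillates on $a^+$ by at most $C\delta(w)$, for $\phi=\phi_i$ or $\phi=1_Y/|Y|$.*

*Proof.* For irregular words, each term separately obeys the stated bound. Regular words have finitely many images. So for large $L$, the interval $D(w)$ either misses $a^+$ or contains both $a^+$ and $\bar a$. In the second case the oscillation bound follows from distortion.

If $D(w)$ misses $a^+$, or if $w$ is not contained in $J_i$, all terms in (12) vanish. Otherwise $G_wG_a$ contracts $\overline{J_i}$ into $J_i$ and has a unique fixed point $x$. By (6),

$$\omega(wa)=|G_a'(x)|\,|G_w'(G_ax)|=(1+o(1))\,|a|\,(R_w\phi_i)(G_ax)$$

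as $\ell\to\infty$, uniformly in $w$. The oscillation bound and $\ell|a|\sim\alpha_i|a^+|$ give (12). ∎

*Proof of Theorem 1.* Take functions $0\le g_n(k)\le V(k-vn)$. It suffices to show that $\hat\nu_n(g_n)-P_n(g_n)\to0$, and we may pass to subsequences. Marking one excursion of each cycle and placing it last gives

$$\hat\nu_n(g_n)=\sum_{\tau(wa)=n}\frac{\tau(a)}{\alpha(a)}\,\omega(wa)\,g_n(\kappa(wa)).\tag{13}$$

Terms with $w$ empty are $O(\sum_in^{-\alpha_i}V(nv_i))=o(1)$ by (11). The same is true of the corresponding terms for typical orbits, and we discard both.

Put $H_n=\sum_kg_n(k)\Phi_n(\cdot,k)$, so that $P_n(g_n)=\int H_n\le2$. Let $t$ be fixed, and let $j(x)$ be a bounded integer-valued function. Lemma 2 gives, uniformly in $|\psi|\le1$,

$$\int\phi(x)\,\psi(x_{n+t})\,g_n\bigl(X_{n+t}+j(x_{n+t})\bigr)\,dx=\int\psi H_n+o(1).\tag{14}$$

Consider first long marked excursions. For $\tau(wa)=n$, the integral $\int_{a^+}R_w\phi_i$ is the probability, under the initial density $\phi_i$, of following $w$, landing in $a^+$, and so staying in $U_i$ through time $n-1$. On this event $X_n=\kappa(wa)$. For the letters entering $U_i$ with $\tau(a)>L$, these events partition the event that $x_{n-L}$ lies in $U_i$ at depth at least $L$.

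Sum (12) with the help of (8), and apply (14) with $t=-L$ and $j=X_L$. Summing also over $i$, we obtain

$$\sum_i\ \sum_{\substack{\tau(wa)=n,\ \tau(a)>L\\ a\text{ enters }U_i}}\frac{\tau(a)}{\alpha_i}\,\omega(wa)\,g_n(\kappa(wa))=\int_{\{\mathrm{depth}\ge L\}}H_n+O(\eta)+o(1).\tag{15}$$

For short excursions we show that both ensembles are locally the same multiple of $\mu$. Applying (14) with $(t,j)=(1,0)$, and with $(t,j)=(0,\kappa)$ to $\psi\circ f$, gives $\int(\psi\circ f-\psi)H_n\to0$.

Applying (14) with $\phi=1_Y/|Y|$ and using the terms $\ell=0$ of (8) gives $\int_AH_n\le C|A|+o(1)$ for $A\subset Y$. By the approximate invariance, a similar bound holds at each finite depth. Along a subsequence, $H_n\,dx$ therefore converges on all intervals of bounded depth to a finite absolutely continuous measure. This measure is invariant, because the preimage of such an interval is a finite union of such intervals. Hence it equals $B\mu$ for a constant $B$, and $B=0$ if $\alpha\le1$.

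On the periodic side, consider the $F$-invariant measure

$$\pi_n=\sum_{y\in Y,\ f^ny=y}\frac{g_n(X_n(y))}{|(f^n)'(y)|}\,\delta_y .$$

For $\tau(w)<n$, (8) gives $\pi_n(w)\le C\rho(w)V(S(w))$. For fixed $k$, (11) gives

$$\sum_{\#w\le k,\ \tau(w)\le n}\rho(w)|S(w)|^q=o(M_n).$$

The points making at most $k$ returns in time $n$ have a letter with $\tau\ge n/k$, so their total weight tends to zero.

Let $A$ be a finite union of intervals. Cover it by words with $k$ letters, separate regular from irregular words, and let first $n$ and then $k$ tend to infinity. For every $K$ this gives

$$\limsup_n\pi_n(A)\le C_K|A|+C\epsilon_K .$$

So every weak limit of $\pi_n$ is absolutely continuous. It is invariant, since $F$ is continuous almost everywhere. Thus $\pi_n\to B'\mu|_Y$ along a subsequence.

To identify $B'$, fix one letter $a$ with $\tau(a)=\ell>L$. The first inequality in (12), followed by (14) with $t=-\ell$, gives

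$$\pi_n(a)=\sum_{\tau(w)=n-\ell}\omega(wa)g_n(\kappa(wa))=\int_aH_n+O(\eta|a|)+o(1).$$

Since $\mu(a)\ge c|a|$, we get $|B-B'|\le C\eta$. As $\eta$ is arbitrary, $B'=B$.

The part of (13) with $\tau(a)\le L$ is $\sum_{\tau(a)\le L}\tau(a)\pi_n(a)/\alpha(a)$. If $\alpha\le1$, both this sum and $\int_{\{\mathrm{depth}<L\}}H_n$ tend to zero. The rest of (13) is the left side of (15), and the proof is complete in this case.

If $\alpha>1$, these two quantities tend to $B\sum_{\tau(a)\le L}\tau(a)\mu(a)$ and $B\mu\{\mathrm{depth}<L\}$. Both approach $B$ as $L\to\infty$, by Kac's formula. The rest of (13) differs from the left side of (15) only through letters with $L<\tau(a)\le\ln n$. By (8) and (9), these contribute at most

$$C\sum_i\sum_{L<\ell\le\ln n}\ell^{-\alpha_i}\Bigl(1+\frac{|\ell v_i|^q}{M_n}\Bigr)\le CL^{1-\alpha}+o(1).$$

Let $n\to\infty$, then $L\to\infty$, then $\eta\to0$. Other initial densities are covered by (10). ∎

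*Proof of Theorem 2.* The trace $\nu_n$ is given by (13) with every $\alpha(a)$ replaced by one. If $\alpha>1$, (8) bounds the total mass of $\nu_n-\hat\nu_n$ by $C\sum_{\ell>\ln n}\ell^{-\alpha}$, which tends to zero.

If $\alpha\le1$, the difference $\nu_n-\alpha\hat\nu_n$ comes from letters with $\tau=1$ and from letters entering a $U_i$ with $\alpha_i>\alpha$. Those with $\tau\le L$ contribute $o(1)$, even with the weight $V$, because $B=0$. The others have mass at most $C\sum_{\alpha_i>\alpha}L^{\alpha-\alpha_i}+o(1)$, by (8) for an index attaining $\alpha$. This proves (a).

For (b), Lemma 3 shows that the moments of $\nu_n$ and $\hat\nu_n$ differ by

$$\sum_i(\alpha_i-1)\sum_{\substack{\tau(wa)=n,\ \tau(a)>\ln n\\a\text{ enters }U_i}}|S(wa)|^q\int_{a^+}R_w\phi_i+o(M_n).$$

With $\ell=\tau(a)$, we have

$$\bigl||S(wa)|^q-|\ell v_i|^q\bigr|\le\eta|\ell v_i|^q+C_\eta(1+|S(w)|^q).$$

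The first error sums to $O(\eta M_n)$ by (8) and (9). The second sums to $O(M_n\sum_{\ell>\ln n}\ell^{-\alpha})=o(M_n)$. We may therefore replace $|S(wa)|$ by $|\ell v_i|$, and the sum over $w$ becomes $\int_{a^+}T_{n-\ell}\phi_i$.

This integral is always $O(\ell^{-\alpha_i})$. Moreover, for either density $\phi$ of Lemma 3,

$$\int_{a^+}T_m\phi\sim\mu(a^+)\qquad(m\to\infty,\ \tau(a)\to\infty).\tag{16}$$

To see this, note that within one sequence of letters the averages of $T_m\phi$ over the intervals $a^+$ with $\tau(a)>L$ agree up to $O(\eta)$, by Lemma 3 and (8). For fixed $a$ they converge to the average of $h$, by exactness. Finally, $h$ has a positive one-sided limit at the accumulation point.

Terms with $\ell\le\ln n$, or with $n-\ell$ bounded, are $o(M_n)$ by (9) and (11). Summing (16) and using Theorem 1 gives (5). ∎

We now apply these results to the variance, in the setting of [4]. Suppose that $f$ and $\kappa$ are odd and that all $\alpha_i$ equal $\alpha$. Choose the $U_i$ symmetrically, and take $q=2$, $v=0$ and $\sigma^2(n)=\langle X_n^2\rangle$. Put

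$$c_*=\sum_ic_i,\qquad \overline{\kappa^2}=\frac1{c_*}\sum_ic_i\kappa_i^2,\qquad
N_n=\begin{cases}n&\alpha>1,\\[2pt] n/(c_*\ln n)&\alpha=1,\\[2pt] \dfrac{\sin\pi\alpha}{\pi\alpha c_*}\,n^\alpha&\alpha<1.\end{cases}$$

The growth laws below are familiar from renewal models [3]. We derive them for the present maps in order to turn the error $o(M_n)$ into a relative error.

**Theorem 3.** *For these maps, $\sum_kk^2\hat\nu_n(k)\sim\sigma^2(n)$. If all $\kappa_i=0$, or if $\alpha>2$, then $\sigma^2(n)\sim s^2N_n$ with the constant $s^2>0$ given in (19). Otherwise,*

$$\sigma^2(n)\sim\overline{\kappa^2}\times\begin{cases}2c_*\,n\ln n&\alpha=2,\\[2pt] \dfrac{2c_*}{(2-\alpha)(3-\alpha)}\,n^{3-\alpha}&1<\alpha<2,\\[2pt] n^2/\ln n&\alpha=1,\\[2pt] (1-\alpha)\,n^2&\alpha<1.\end{cases}\tag{17}$$

*The normalized uncorrected moment $\sum_kk^2\nu_n(k)/\sum_k\nu_n(k)$ is also asymptotic to $\sigma^2(n)$, with one exception. If some $\kappa_i\ne0$ and $1<\alpha<2$, it is asymptotic to $\frac12\alpha(3-\alpha)\,\sigma^2(n)$.*

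*Proof.* Let $\phi=1_Y/|Y|$, $\Psi_n=\sum_{t\le n}T_t\phi$ and $W_n=\sum_{\ell\le n}\ell^{-\alpha}$. Summing (8) over $m\le2n$ gives

$$\sum_{t\le n}\|T_t\phi\|_{BV}\le C\sum_{\tau(w)\le n}\rho(w)\le Cn/W_n\le CN_n .$$

We also have $\Psi_n/N_n\to h$ in $L^1(Y)$. For $\alpha>1$ this follows from exactness.

For $\alpha\le1$, $f''$ is bounded and $f$ is a conservative ergodic AFN map, so it is pointwise dual ergodic by Zweimüller's theorem [15]. This means that $\Psi_n$, divided by the return sequence, converges almost everywhere to $h$. By [16, Section 3.8], the return sequence is asymptotic to $n/(\Gamma(2-\alpha)\Gamma(1+\alpha)\,c_*W_n)$, hence to $N_n$. The bound above upgrades the convergence to $L^1$. In both cases, the argument for (16) gives $\int_{a^+}\Psi_n\sim N_n\mu(a^+)$ as $n,\tau(a)\to\infty$.

We next show that $T_m$ is summable on odd functions. Put $R_\ell=\sum_{\tau(a)=\ell}R_a$ and $R(z)=\sum_\ell z^\ell R_\ell$. Then $\|R_\ell\|_{BV}\le C\ell^{-1-\alpha}$ and $\sum_mz^mT_m=(1-R(z))^{-1}$. By (7) and Hennion's theorem [17], $R(z)$ has essential spectral radius below one for $|z|\le1$.

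Suppose that $R(z)\psi=\psi\neq0$. Taking absolute values shows that $|z|=1$, that $|\psi|$ is a multiple of $h$, and that $u=\psi/h$ satisfies $u\circ F=z^\tau u$. Then $u$ extends to an eigenfunction of $f$, which is constant by exactness. So $\psi$ is even. Hence $1-R(z)$ is invertible on odd functions for all $|z|\le1$. The operator Wiener lemma [18], used as in [10], gives $\sum_m\|T_m\|_{\rm odd}<\infty$.

On $Y$, define the odd functions $\Delta=X_\tau$ and $\Delta_m=X_{\min(\tau,m)}$. Splitting $X_n$ into excursions gives

$$\int\phi X_n^2=\sum_{t<n}\int\Delta_{n-t}^2T_t\phi+2\sum_{t+\ell+m<n}\int\Delta_{n-t-\ell-m}\,T_mR_\ell(\Delta\,T_t\phi).\tag{18}$$

In the second sum $T_m$ acts on odd functions.

Suppose that some $\kappa_i\neq0$ and $\alpha\le2$. Then $\|R_\ell(\Delta\psi)\|_{BV}\le C\ell^{-\alpha}\|\psi\|_{BV}$, and $\int|\Delta_j|\le CW_n$ for $j\le n$. The second sum is therefore $O(N_nW_n^2)=O(nW_n)$, which is negligible against (17).

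On letters entering $U_i$ we have $\Delta_m^2=\kappa_i^2\sum_{\ell\le\min(\tau,m)}2\ell+O(\min(\tau,m))$. So, up to $O(n)$, the first sum is

$$\sum_i\kappa_i^2\sum_{\ell\le n}2\ell\int_{\{fy\in U_i,\ \tau\ge\ell\}}\Psi_{n-\ell}\ \sim\ 2c_*\overline{\kappa^2}\sum_{\ell\le n-2}\ell^{1-\alpha}N_{n-\ell}.$$

Evaluating the last sum gives the four cases of (17).

In the remaining cases $\sum_\ell\|R_\ell(\Delta\,\cdot)\|_{BV}<\infty$. Either $\Delta_j=\Delta$ is bounded, or $\alpha>2$ and $\Delta_j\to\Delta$ in $L^2$. Define the bounded function $\chi$ by $\chi h=(1-\mathcal L)^{-1}\mathcal L(\Delta h)$, with the inverse taken on odd functions. By dominated convergence, (18) divided by $N_n$ tends to

$$s^2=\int_Y(\Delta^2+2\Delta\chi)\,d\mu=\int_Y(\Delta+\chi-\chi\circ F)^2\,d\mu .\tag{19}$$

If $s=0$, then $k-\chi(x)$ extends to a nonconstant invariant function of $\tilde f$, contradicting Lemma 2.

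Finally, (10) gives $\sigma^2(n)=\int\phi X_n^2+o(M_n)$. The laws just found increase to infinity, so taking maxima over $m\le n$ shows that $M_n\sim\sigma^2(n)$ and that $\sigma^2(n)$ obeys the same laws. The statements on cycle sums follow from Theorems 1 and 2. In the exceptional case, (5) adds $(\alpha-1)c_*\overline{\kappa^2}\,n^{3-\alpha}/(3-\alpha)$ to (17). The resulting ratio is $1+\frac12(\alpha-1)(2-\alpha)=\frac12\alpha(3-\alpha)$. ∎

It is instructive to compare this with the truncation rule of [4]. If curvature is neglected, as it is there, and each letter is given a weight proportional to $\mu(a)$, the rule predicts the variance

$$n\,\frac{\sum_{\tau(a)\le n}\mu(a)\kappa(a)^2}{\sum_{\tau(a)\le n}\mu(a)\tau(a)}.$$

For running marginal points this is $1/(2-\alpha)$ times the true value when $\alpha<1$, and $\alpha(3-\alpha)/2$ times it when $1<\alpha<2$. The rule thus has the right exponents, which is all that [4] claimed, but not the right amplitudes. Formula (3) has both. Theorem 3 also proves, for maps satisfying (H1) and (H2), the expectation in [4] that the details of the symbolic dynamics do not affect the growth laws.

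In summary, the cycles of period $n$ of an intermittent map reproduce the whole distribution of its displacement at time $n$, and its moments up to $o(M_n)$, once long laminar phases are weighted by $1/\alpha_i$. The result allows nonlinear branches, pruning, drift, infinite invariant measure, and coexisting standing and running marginal points with different exponents. The anomalous total weight noticed in [7] is a special case, and (5) shows that high moments need the correction even when the invariant measure is finite. Our estimates give no rate of convergence, and they use the one-dimensional structure of the map, so they do not cover the Lorentz gas or other Hamiltonian systems.
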